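\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Isothermal Limit with Finite Energy]{Isothermal Limit of Isentropic Gas Dynamics for Initial Data of Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the limit $\gamma\to1$ of entropy solutions of the one-dimensional isentropic Euler equations when the initial data are controlled only by their energy. We prove that a subsequence converges strongly to a solution of the isothermal Euler equations which satisfies the local energy inequality. Outside at most two instants, and at all positive times if the far-field densities are positive, the limit is locally bounded and satisfies the entropy inequality for every convex entropy. An earlier theorem of Chen, Huang, and Wang required a uniform pointwise bound on the data and gave the inequality for part of the convex entropies. The main ingredient is a smoothing estimate, uniform in $\gamma$, which bounds the Riemann invariants at positive times in terms of the mass and the energy. As a consequence, the isothermal Euler equations have a global entropy solution for all initial data of finite energy.
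\end{abstract}

\maketitle

\section{Introduction}

We study the behavior, as the adiabatic exponent $\gamma$ decreases to $1$, of entropy solutions of the Euler equations
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\partial_xm=0,\\[1mm]
\partial_tm+\partial_x\big(\frac{m^2}{\rho}+p\big)=0,
\end{cases}
\qquad p=\frac{\rho^\gamma}{\gamma},
\end{equation}
in $\R^2_+=(0,\infty)\times\R$. The unknowns are the density $\rho\ge0$ and the momentum $m=\rho u$. The gas is isentropic for $\gamma>1$ and isothermal for $\gamma=1$. The initial data
\begin{equation}\label{data}
(\rho,m)|_{t=0}=(\rho_0,m_0)
\end{equation}
may be large and may contain the vacuum.

For $\gamma>1$ and bounded data, global entropy solutions were constructed by DiPerna \cite{DiPerna}, Ding--Chen--Luo \cite{DCL}, Chen \cite{Chen}, Lions--Perthame--Tadmor \cite{LPT}, and Lions--Perthame--Souganidis \cite{LPS}. LeFloch--Westdickenberg \cite{LW} and Chen--Perepelitsa \cite{CP} extended the theory to data of finite energy. Schrecker--Schulz \cite{SS} treated pressure laws that are asymptotically isothermal at large densities. For $\gamma=1$, Nishida \cite{Nishida} obtained $BV$ solutions away from the vacuum. Huang--Wang \cite{HW} and LeFloch--Shelukhin \cite{LS} allowed the vacuum, for data with $\rho_0\le C$ and $|m_0|\le C\rho_0(1+|\ln\rho_0|)$. We know of no existence theorem for $\gamma=1$ that assumes only finite energy.

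The regime $\gamma\to1$ was studied for $BV$ solutions without vacuum in \cite{NS,CCZ}. The work closest to ours is that of Chen--Huang--Wang \cite{CHW}. With $\theta=\frac{\gamma-1}{2}$, they assume that
\begin{equation}\label{chw}
|u_0|+\frac{\rho_0^\theta-1}{\theta}\le w_0\qquad\text{uniformly in $\theta$}.
\end{equation}
They prove that a subsequence converges strongly to an isothermal solution, which satisfies the energy inequality and the entropy inequalities for $\eta_\xi=\exp\big(\frac{\ln\rho+\xi u}{1-\xi^2}\big)$ with $|\xi|<\sqrt2-1$.

Our purpose is to remove both restrictions. We show that a bound on the initial energy can replace \eqref{chw}, and that the limit satisfies the entropy inequality for all $|\xi|<1$, indeed for every convex entropy. When the mass on a half-line is finite, the latter assertion excludes at most two instants. The energy inequality holds without exception.

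The finite-energy theory for $\gamma>1$ relies on a large family of entropies whose Hessians are dominated by that of the energy. For $\gamma=1$ there is no such family (Remark \ref{rem:none}). We prove instead that solutions become bounded at once. Along a characteristic on which the Riemann invariant is large, the energy potential grows much faster than the mass coordinate. Such a characteristic can therefore cross only a small amount of mass. It also moves fast, so it cannot survive for long. For positive far-field densities this gives
\[
|u|+\frac{\rho^\theta-1}{\theta}\le\frac Ct\qquad\text{for $0<t<T$},
\]
where $C$ depends on the initial energy but not on $\theta$ or on the supremum of the data.

Several ideas come from earlier work. Riemann invariants modified by integrals of the mass and the energy were used by Tsuge \cite{Tsuge} and Lu--Sawada--Tsuge \cite{LST} to construct solutions with decay estimates, for bounded data and fixed $\gamma>1$. The passage from exponential entropies to pointwise bounds goes back to Lax \cite{Lax}. The isentropic entropies of \S4 are those of \cite{CHW}, and the equicontinuity of the mass coordinate is used in \cite{LW}. The reduction of Young measures for $\gamma=1$, and the use of analytic continuation in $\xi$ for this purpose, are due to \cite{HW}. We need a local form of that result and give a short proof based on Loewner's theorem.

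The paper is arranged as follows. The results are stated in \S2, and the energy estimates are derived in \S3. In \S4 we compare the isentropic and isothermal entropies. The uniform $L^\infty$--estimate is proved in \S5. In \S6 we determine all convex isothermal entropies and reduce the Young measures. The main theorem, Theorem \ref{main}, is proved in \S7. In \S8 we deduce the existence theorem and show that a uniformly local energy bound is not sufficient.

\section{Entropy Solutions and the Main Theorem}

Throughout, $\gamma=1+2\theta$ with $0\le\theta\le\frac1{12}$, and $U=(\rho,m)$. We set $m=u=0$ where $\rho=0$. Write
\begin{gather*}
c=\rho^\theta,\qquad \ell_\theta(\rho)=\frac{\rho^\theta-1}{\theta},\qquad \ell_0(\rho)=\ln\rho,\qquad w_\pm=\ell_\theta(\rho)\pm u,\\
\Pi=\rho u^2+p,\qquad h(\rho)=\frac{\rho\,\ell_{2\theta}(\rho)}{\gamma},\qquad \eta_*=\frac12\rho u^2+h,\qquad q_*=u(\eta_*+p).
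\end{gather*}
Thus $w_\pm$ are the Riemann invariants, and $(\eta_*,q_*)$ are the energy and its flux. We add the superscript $(\theta)$ when needed. The function $\ell_\theta(\rho)$ is nondecreasing in $\theta$, and
\begin{equation}\label{ph}
h\ge\frac{\rho\ln\rho}{\gamma},\qquad p=\frac\rho\gamma+2\theta h,\qquad h'=\ell_{2\theta}+\frac1\gamma,\qquad h''=\rho^{2\theta-1}.
\end{equation}
A bound $w_\pm\le W$ is always understood to be imposed only where $\rho>0$. For $W\ge0$, put
\[
\Sigma^{(\theta)}_W=\{U:\ \rho>0,\ |u|+\ell_\theta(\rho)\le W\}\cup\{0\}.
\]
Then $\Sigma_W^{(\theta)}\subset\Sigma_W^{(0)}=\{\rho e^{|u|}\le e^W\}$, and the last set is compact in the $(\rho,m)$--plane.

An entropy pair is a pair $(\eta,q)$ with $\eta\in C^2(\{\rho>0\})$ and $\nabla q=\nabla\eta\,\nabla(m,\Pi)$. It is convex if $\eta$ is convex in $(\rho,m)$. The entropy inequality is
\begin{equation}\label{ei}
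\partial_t\eta(U)+\partial_xq(U)\le0\qquad\text{in the sense of distributions}.
\end{equation}

\subsection{Isentropic case}
For $\theta>0$, let $\pi_\theta$ be the probability measure on $[-1,1]$ with density proportional to $(1-\tau^2)^{\frac{1-\theta}{2\theta}}$. The weak entropy pairs are
\begin{equation}\label{weak}
(\eta^\psi,q^\psi)=\rho\int(1,\,u+c\tau)\,\psi\Big(u+\frac{c\tau}{\theta}\Big)\,\dd\pi_\theta(\tau),
\end{equation}
and they are convex when $\psi$ is convex; see \cite{LPT}.

\begin{definition}
Let $\theta>0$ and $\rho_0,u_0\in L^\infty(\R)$. A weak solution $U$ of \eqref{euler}--\eqref{data} is a \emph{bounded entropy solution} if $\rho,u\in L^\infty(\R^2_+)$, if \eqref{ei} holds in $\R^2_+$ for \eqref{weak} with every convex $\psi\in C^2(\R)$, and if
\[
\iint(\eta_*\partial_t\varphi+q_*\partial_x\varphi)\,\dd x\dd t+\int\eta_*(U_0)\varphi(0,x)\,\dd x\ge0
\]
for all nonnegative $\varphi\in C_c^\infty([0,\infty)\times\R)$.
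\end{definition}

\begin{theorem}[\cite{DiPerna,DCL,Chen,LPS}; see {\cite[Theorem 2.1]{CHW}}]\label{exist}
For $\theta>0$ and $\rho_0,u_0\in L^\infty(\R)$ with $\rho_0\ge0$, there is a bounded entropy solution. It takes values in $\Sigma_W^{(\theta)}$ whenever $U_0$ does.
\end{theorem}

The reflection $(x,m)\mapsto(-x,-m)$ preserves this class and exchanges $w_+$ and $w_-$. We often treat $w_+$ only.

\subsection{Isothermal case}
For $k\in\R$, let $\xi=\xi(k)\in(-1,1)$ solve $\xi=k(1-\xi^2)$, and put $\lambda=k\xi=\frac12(\sqrt{1+4k^2}-1)$. The convex entropy pairs of \cite{HW} are
\begin{equation}\label{iso}
\eta_k^{(0)}=\rho^{1+\lambda}e^{ku}=\exp\Big(\frac{w_+}{2(1-\xi)}+\frac{w_-}{2(1+\xi)}\Big),\qquad q_k^{(0)}=(u+\xi)\eta_k^{(0)}.
\end{equation}
We also use the normalized pairs
\[
(\tilde\eta_k,\tilde q_k)=\frac{(\eta_k^{(0)},q_k^{(0)})-(\rho,m)-k(m,\Pi)}{k^2}\quad(k\ne0),\qquad(\tilde\eta_0,\tilde q_0)=(\eta_*^{(0)},q_*^{(0)}).
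\]
They are continuous in $k$, because $\xi=k+O(k^3)$.

\subsection{Main Theorem}
The energy is measured from a fixed \emph{reference state} $\bar U=(\bar\rho,\bar\rho\bar u)(x)$. We require that $\bar\rho>0$ and $\bar u$ be bounded Lipschitz functions, that $\bar u'$ have compact support, and that
\[
b:=\frac{|\bar\rho'|}{\bar\rho}\in L^\infty(\R),\qquad\int\bar\rho\,b^2\,\dd x<\infty.
\]
The relative energy is
\[
\E^{(\theta)}[U]=\int_\R\hat\eta\,\dd x,\qquad\hat\eta=\frac12\rho(u-\bar u)^2+h(\rho)-h(\bar\rho)-h'(\bar\rho)(\rho-\bar\rho)\ge0.
\]
If $\bar U$ is constant near $x=\pm\infty$, this is the setting of \cite{CP}, with arbitrary end states of positive density. The choice $\bar\rho=(1+x^2)^{-1}$, $\bar u=0$ describes a gas of finite mass. In that case, by \eqref{ph},
\[
\E^{(\theta)}[U]\le\pi+\int\Big(\frac12\rho u^2+\max\{h,0\}+\rho\ln(1+x^2)\Big)\,\dd x.
\]

\begin{theorem}[Main Theorem]\label{main}
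Let $\theta_n>0$ tend to $0$, and let $U^n$ be bounded entropy solutions for $\theta=\theta_n$ with data $U_0^n$. Assume one of the following conditions:
\begin{itemize}
\item[(E)] $\E^{(\theta_n)}[U_0^n]\le E_0$ for all $n$;
\item[(B)] $U_0^n$ and $U^n$ take values in $\Sigma_{w_0}^{(\theta_n)}$ for all $n$.
\end{itemize}
Then, along a subsequence,
\[
U_0^n\rightharpoonup U_0\ \text{ weakly in }L^1_\loc(\R),\qquad U^n\to U\ \text{ strongly in }L^1_\loc([0,\infty)\times\R),
\]
and $U$ is a weak solution of \eqref{euler} with $\gamma=1$ and data $U_0$. Moreover, there is a set $\T\subset(0,\infty)$ of at most two points such that the following hold with $\mathcal O=((0,\infty)\setminus\T)\times\R$.
\begin{itemize}
\item[(i)] $\eta_*^{(0)}(U),q_*^{(0)}(U)\in L^1_\loc(\R^2_+)$, and the energy inequality holds in $\R^2_+$. Under {\rm(E)}, for a.e.\ $t>0$,
\begin{equation}\label{glob}
\E^{(0)}[U(t)]\le e^{Ct}\Big(\limsup_{n\to\infty}\E^{(\theta_n)}[U_0^n]+Ct\Big),
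\end{equation}
where $C$ depends only on $\bar U$ and vanishes if $\bar U$ is constant.
\item[(ii)] $\rho e^{|u|}\in L^\infty_\loc(\mathcal O)$, and \eqref{ei} holds in $\mathcal O$ for every convex isothermal entropy pair. In particular, it holds for \eqref{iso} with every $\xi\in(-1,1)$.
\item[(iii)] If $\rho_0\not\equiv0$, then for each compact $K\subset\mathcal O$ there is $W$ such that $U^n\in\Sigma_W^{(\theta_n)}$ a.e.\ in $K$ for large $n$. Hence $U^n\to U$ in $L^s(K)$ for all $s<\infty$.
\item[(iv)] $\T$ is empty if {\rm(B)} holds, if $\bar\rho$ is integrable on neither half-line, or if $\rho_0$ has compact support.
\end{itemize}
\end{theorem}

Condition (B) is the hypothesis of \cite[Theorem 2.3]{CHW}. Under (E), no uniform bound on $\rho_0^n$ or $u_0^n$ is assumed. The values of entropies at the vacuum in (ii) are fixed by continuity; see Lemma \ref{class}. For positive far-field densities, the bound in (iii) takes a global form.

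\begin{theorem}[Uniform $L^\infty$--Estimate]\label{smooth}
Let $\inf\bar\rho>0$. There is $C=C(\bar U,E_0,T)$ such that every bounded entropy solution with $0<\theta\le\frac1{12}$ and $\E^{(\theta)}[U_0]\le E_0$ satisfies
\[
|u|+\ell_\theta(\rho)\le\frac Ct\qquad\text{a.e.\ in }\{\rho>0,\ 0<t<T\}.
\]
\end{theorem}

\begin{corollary}[Existence for $\gamma=1$]\label{cor}
If $\E^{(0)}[U_0]<\infty$, then \eqref{euler}--\eqref{data} with $\gamma=1$ has a global weak solution $U$ with the properties {\rm(i)}, {\rm(ii)}, and {\rm(iv)}. In \eqref{glob} the upper limit is replaced by $\E^{(0)}[U_0]$. Moreover, $U(t)\to U_0$ in $L^1_\loc(\R)$ as $t\to0$ outside a null set.
\end{corollary}

\begin{remark}
The finite-energy solutions of \cite{LW} are limits of bounded ones. Suppose that each $U^n$ and its data are $L^1_\loc$--limits, at fixed $\theta_n$, of bounded entropy solutions and their data, with initial energy at most $E_0$. Choosing one of these within distance $1/n$ of $U^n$ and $U_0^n$ shows that Theorem \ref{main} remains true, apart from (iii), with $E_0$ in place of the upper limit in \eqref{glob}. We do not treat unbounded solutions that are not such limits. We also do not know whether $\T$ can be nonempty, or whether the whole sequence converges when the data do.
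\end{remark}

\section{Uniform Energy Estimates}

In this section $U$ is a bounded entropy solution with $\E^{(\theta)}[U_0]\le E_0$. Unless stated otherwise, constants are independent of $\theta$ and $U$.

\begin{lemma}\label{energy}
The following statements hold.
\begin{itemize}
\item[(a)] $\rho+\rho u^2+|h|+p\le C(1+\hat\eta)$, with $C=C(\bar U)$.
\item[(b)] $\E^{(\theta)}[U(t)]\le e^{Ct}(\E^{(\theta)}[U_0]+Ct)$ for a.e.\ $t$, with $C$ as in \eqref{glob}.
\item[(c)] If $0\le\beta\in C_c^\infty(\R)$ and $t\le T$, then $\big|\int_0^t\!\int\beta q_*\,\dd x\dd t'\big|\le C(\bar U,E_0,T,\beta)$.
\item[(d)] On each rectangle $Q=(0,T)\times(x_1,x_2)$ there is a function $G$ with
\begin{equation}\label{G}
\partial_xG=\eta_*,\qquad\partial_tG\ge-q_*,\qquad|G|\le\Lambda,
\end{equation}
where $\Lambda=\Lambda(\bar U,E_0,Q)$.
\end{itemize}
If $\inf\bar\rho>0$, the constants in {\rm(c)} and {\rm(d)} can be taken invariant under translations in $x$.
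\end{lemma}

\begin{proof}
1. Since $h'(\bar\rho)$ is bounded above and $\rho h'-h=p$, we have $h(\rho)\le\hat\eta+C\rho$. Together with \eqref{ph}, this gives (a).

2. Put $\bar p=p(\bar\rho)$ and $V=h'(\bar\rho)-\frac12\bar u^2$. Then $\hat\eta=\eta_*-V\rho-\bar um+\bar p$. Define
\[
\hat q=q_*-Vm-\bar u\Pi+\bar u\bar p=u\hat\eta+(u-\bar u)(p-\bar p).
\]
The equations and the energy inequality give, up to $t=0$,
\begin{equation}\label{rel}
\partial_t\hat\eta+\partial_x\hat q\le\hat s:=-\bar\rho^{2\theta-1}\bar\rho'\big(\rho(u-\bar u)+\bar u(\rho-\bar\rho)\big)+\bar u'(\bar um-\Pi+\bar p).
\end{equation}
With $z=\rho/\bar\rho$, the internal part of $\hat\eta$ is $\bar\rho^\gamma H(z)$, where $H(1)=H'(1)=0$ and $H''=z^{2\theta-1}$. Hence $\min\{|z-1|,|z-1|^2\}\le CH(z)$, and so $b|z-1|+b^2z\le C(H+b^2)$. Young's inequality and (a) now yield
\[
|\hat s|\le C\hat\eta+\omega(x),\qquad\omega=C(\bar\rho b^2+|\bar u'|)\in L^1(\R).
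\]

Next, $|\hat q|\le C_U\hat\eta$ for a constant depending on $U$ and $\theta$. Indeed, $|p-\bar p|\le C\hat\eta$ where $z<\frac12$, and $|p-\bar p|^2\le C_\theta\rho^\gamma\hat\eta$ where $z\ge\frac12$. Integrating \eqref{rel} over trapezoids whose sides move inward with speed $C_U$, and using Gronwall's inequality, we obtain (b). If $\bar U$ is constant, then $\hat s=0$.

3. Now $\hat\eta,\hat q,\hat s\in L^\infty(0,T;L^1(\R))$. Test \eqref{rel} with the nonnegative weights $\int_x^\infty\beta$ and $\int_{-\infty}^x\beta$. This bounds $\int_0^t\!\int\beta\hat q$ from above and from below. The function $V$ is locally bounded uniformly in $\theta$, and globally so if $\inf\bar\rho>0$. Thus (a) and (b) control $\hat q-q_*$, and (c) follows.

4. Take $\beta\ge0$ supported in $(x_2,x_2+1)$ with $\int\beta=1$, and put $B(x)=\int_x^\infty\beta$. For $x<x_2$, the energy inequality gives $\partial_t\int_x^\infty B\eta_*\le q_*-\int\beta q_*$. Therefore
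\[
G(t,x)=-\int_x^\infty B\eta_*(t,x')\,\dd x'-\int_0^t\!\!\int\beta q_*\,\dd x'\dd t'
\]
satisfies \eqref{G}, by (a)--(c).
\end{proof}

The \emph{mass coordinate} is the Lipschitz function $y$ on $[0,\infty)\times\R$ with
\[
\partial_xy=\rho,\qquad\partial_ty=-m,\qquad y(0,x)=\int_0^x\rho_0.
\]
By Lemma \ref{energy}(a)--(b), the integrals of $\rho|\ln\rho|$ and $\rho u^2$ over unit intervals are bounded for $t\le T$. So $\rho$ and $m$ are equi-integrable on such intervals, and $y(t,\cdot)$ has a uniform modulus of continuity $\omega_0$. Averaging over $(x,x+\varepsilon)$ gives
\begin{equation}\label{equi}
|y(t,x)-y(t',x)|\le2\omega_0(\varepsilon)+\frac C\varepsilon|t-t'|\qquad(0<\varepsilon\le1,\ 0\le t,t'\le T).
\end{equation}

\section{Relation between $(\eta_k^{(\theta)},q_k^{(\theta)})$ and $(\eta_k^{(0)},q_k^{(0)})$}

For $\theta>0$, put $M(a)=\int e^{a\tau}\dd\pi_\theta(\tau)$. Taking $\psi(s)=e^{ks}/M(k/\theta)$ in \eqref{weak} gives the convex pair
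\[
\eta_k^{(\theta)}=\rho e^{ku}\frac{M(kc/\theta)}{M(k/\theta)},\qquad q_k^{(\theta)}=(u+cr)\eta_k^{(\theta)},\qquad r=\frac{M'}{M}\Big(\frac{kc}{\theta}\Big).
\]
By reflection, it suffices to consider $k>0$. The first estimate below is a bound for ratios of Bessel functions of the type found in \cite{Amos}.

\begin{lemma}\label{bessel}
For $\theta,k,\rho>0$, we have $0<r<1$ and
\begin{equation}\label{r}
(1+\theta)r\le kc(1-r^2)\le\gamma r.
\end{equation}
Furthermore,
\begin{equation}\label{alpha}
\eta_k^{(\theta)}=e^{kw_+}\rho^\alpha\qquad\text{for some }\alpha=\alpha(\rho,k,\theta)\in[\tfrac12-\theta,1].
\end{equation}
\end{lemma}

\begin{proof}
Let $d=1+\frac1\theta$. Integration by parts gives $M-M''=\frac daM'$. So $f=M'/M$ satisfies
\[
f'+f^2+\frac daf=1,\qquad f(0)=0.
\]
Since $f'$ is a variance, it is positive. Hence $0<f<1$ and $\frac daf\le1-f^2$ for $a>0$.

Let $g(a)\in(0,1)$ solve $g^2+\frac{d+1}ag=1$. Then $g$ increases, so $g/a=(1-g^2)/(d+1)$ decreases. Thus $g'\le g/a$, and $g'+g^2+\frac dag\le1$. It follows that $a^d(f-g)\exp\int_0^a(f+g)$ is nondecreasing. As it vanishes at $a=0$, we get $f\ge g$, that is, $1-f^2\le\frac{d+1}af$. Setting $a=kc/\theta$ proves \eqref{r}.

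The derivatives of $\ln M(kc/\theta)$ and $\ell_\theta$ with respect to $\ln\rho$ are $kcr$ and $c$. Therefore
\begin{equation}\label{rep}
\eta_k^{(\theta)}=\rho\,e^{kw_+}\exp\Big(-\int_1^\rho kc(1-r)\,\frac{\dd\rho'}{\rho'}\Big),
\end{equation}
where $c$ and $r$ are evaluated at $\rho'$. By \eqref{r}, $0\le kc(1-r)\le\frac{\gamma r}{1+r}\le\frac\gamma2$, which gives \eqref{alpha}.
\end{proof}

Formulas \eqref{r}--\eqref{rep} also hold for $\theta=0$, with $r=\xi(k)$.

\begin{proposition}\label{conv}
Fix $k>0$ and $W\ge0$. There is $C=C(k,W)$ such that, for $0\le\theta\le\frac1{12}$,
\begin{equation}\label{one}
\eta_k^{(\theta)}+|q_k^{(\theta)}|\le C(\rho^{1/4}+\rho+|m|)\qquad\text{if }w_+\le W.
\end{equation}
As $\theta\to0$, the difference $(\eta_k^{(\theta)},q_k^{(\theta)})-(\eta_k^{(0)},q_k^{(0)})$ tends to $0$ locally uniformly in $\{\rho>0\}$, and its supremum over $\Sigma_W^{(\theta)}$ tends to $0$.
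\end{proposition}

\begin{proof}
We use \eqref{alpha} and $|q_k^{(\theta)}|\le(|u|+c)\eta_k^{(\theta)}$. If $\rho\le1$, then $c\le1$ and $|u|\le|w_+|+|\ln\rho|$. Since $|w_+|e^{kw_+}\le C$, the left side of \eqref{one} is at most $C\rho^{1/3}(1+|\ln\rho|)$. If $\rho\ge1$, then $\eta_k^{(\theta)}\le e^{kW}\rho$ and $c=1+\theta\ell_\theta\le1+W+|u|$. This proves \eqref{one}.

By \eqref{r}, $r\to\xi(k)$ locally uniformly in $\rho>0$. The local uniform convergence then follows from \eqref{rep}. On $\Sigma_W^{(\theta)}\subset\Sigma_W^{(0)}$, both pairs are $O(\rho^{1/4})$ by \eqref{one}, which gives the last assertion.
\end{proof}

\begin{lemma}\label{tilde}
Let $\theta=0$ and $W\ge0$. Then
\[
|\tilde\eta_k|+|\tilde q_k|\le
\begin{cases}
C_We^{W|k|}\rho^{1/4}&\text{if }U\in\Sigma_W^{(0)},\ k\in\R,\\
C_W(1+\rho+\rho|u|^3)&\text{if }w_+\le W,\ 0\le k\le1.
\end{cases}
\]
\end{lemma}

\begin{proof}
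The functions $\lambda',\lambda'',\xi,\xi',\xi''$ are bounded. By Taylor's formula in $k$,
\[
|\tilde\eta_k|+|\tilde q_k|\le C(1+|u|+|\ln\rho|)^3\max_{0\le s\le1}\eta_{sk}^{(0)}.
\]
On $\Sigma_W^{(0)}$, we have $|u|\le W-\ln\rho$ and $\eta^{(0)}_{sk}\le C_We^{W|k|}\rho^{1/2}$ by \eqref{alpha}. This gives the first bound, and also the second one when $u\ge0$. If $u<0$, $w_+\le W$, and $0\le k\le1$, then $\lambda\ln\rho+ku\le W$, because $0\le\lambda\le k$. So $\eta_k^{(0)}\le e^W\rho$. Since $\ln\rho\le W+|u|$, the second bound follows.
\end{proof}

\section{Uniform $L^\infty$--Estimate}

The entropy $\eta_k^{(\theta)}$ is transported with velocity $u+cr$. Put $D=\partial_t+(u+cr)\partial_x$ and $S=x+y$. If $G$ satisfies \eqref{G}, then
\[
Dy=\rho cr,\qquad DS=u+cr(1+\rho),\qquad DG\ge cr\eta_*-pu.
\]
The next lemma compares these rates where $w_+$ is large.

\begin{lemma}\label{rates}
Let $0<\theta\le\frac1{12}$, $k\ge1$, $\rho>0$, and $w_+\ge W\ge20$. Then
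\[
u+cr(1+\rho)\ge W,\qquad cr\eta_*-pu\ge\frac W4\rho cr.
\]
\end{lemma}

\begin{proof}
If $\rho\le1$, then $u\ge w_+$. If $\rho\ge1$, then \eqref{r} gives $1-r^2\le\frac76r$, so that $r\ge\frac12$. Hence $cr\rho\ge c\ln\rho\ge\ell_\theta(\rho)$. The first inequality follows in both cases.

For the second one, write
\[
\frac{cr\eta_*-pu}{\rho cr}=\frac{u^2}2+\frac{\ell_{2\theta}}\gamma-\frac c{\gamma r}u.
\]
By \eqref{r}, $\frac c{\gamma r}\le c+\frac1k\le c+1$. Since $c^2=1+2\theta\ell_{2\theta}$,
\[
(c+1)|u|\le\frac{u^2}4+2c^2+2=\frac{u^2}4+4\theta\ell_{2\theta}+4.
\]
The number $\kappa=\frac1\gamma-4\theta$ lies in $[\frac12,1]$, and $\ell_{2\theta}\ge\ell_\theta=w_+-u$. So the quotient is at least
\[
\frac{u^2}4-\kappa u+\kappa w_+-4\ge\frac W2-5\ge\frac W4.\qedhere
\]
\end{proof}

\begin{proposition}\label{barrier}
Let $U$ be a bounded entropy solution with $0<\theta\le\frac1{12}$. Let $Q=(t_1,t_2)\times(x_1,x_2)$ with $t_1\ge0$, and let $G$ satisfy \eqref{G} in $Q$. Assume that
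\[
y(t,x_1)\le y_0,\qquad S(t,x_2)\ge S_1\qquad\text{for }t_1\le t\le t_2,
\]
and put $S_0=S(t_1,x_1)$. Then, for every $W\ge20$, we have $w_+\le W$ a.e.\ in
\begin{equation}\label{region}
Q\cap\big\{W(t-t_1)>S-S_0,\quad W(y-y_0)>8\Lambda,\quad S<S_1\big\}.
\end{equation}
\end{proposition}

\begin{proof}
1. Define
\[
\Psi_1=W(t-t_1)-(S-S_0),\qquad\Psi_2=\frac W4(y-y_0)-G-\Lambda,\qquad\Psi_3=S_1-S.
\]
All three are positive in \eqref{region}. Fix $\varepsilon>0$, let $f(s)=(s-\varepsilon)_+^2$, and put
\[
Z=\prod_{i=1}^3f(\Psi_i),\qquad Z_i=f'(\Psi_i)\prod_{j\ne i}f(\Psi_j)\ge0,\qquad\zeta(t)=(t_2-\varepsilon-t)_+.
\]
We have $\Psi_1\le0$ on $\{t=t_1\}$ and $\Psi_3\le0$ on $\{x=x_2\}$. Also, $\Psi_2\le\frac W4(y-y_0)$, and the right side is nonpositive on $\{x=x_1\}$. Since $y$ is continuous, $\zeta Z$ is supported in a compact subset of $Q$. This subset can be kept fixed when $G$ is replaced by its mollification $G^\delta$, because $G^\delta\ge-\Lambda$.

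2. With $G^\delta$ in place of $G$, the function $\zeta Z$ is Lipschitz and nonnegative. So it is an admissible test function in \eqref{ei} for $(\eta_k^{(\theta)},q_k^{(\theta)})$. We have $\partial_xG^\delta=(\eta_*)^\delta$ and $\partial_tG^\delta\ge-(q_*)^\delta$, and $\eta_k^{(\theta)}\ge0$. Letting $\delta\to0$ by dominated convergence gives
\[
\iint_{Q\cap\{t<t_2-\varepsilon\}}\eta_k^{(\theta)}Z\,\dd x\dd t\le\iint_Q\eta_k^{(\theta)}\zeta\sum_{i=1}^3Z_iB_i\,\dd x\dd t,
\]
where
\[
B_1=W-DS,\qquad B_2=\frac W4\rho cr-(cr\eta_*-pu),\qquad B_3=-DS.
\]

3. The functions $B_i$ are bounded uniformly in $k$, since $0<r<1$. For $k\ge1$, they are nonpositive where $w_+\ge W$, by Lemma \ref{rates}. Using \eqref{alpha} on both sides, we find
\[
\iint_{Q\cap\{t<t_2-\varepsilon\}}e^{k(w_+-W)}\min\{\rho,\rho^{1/3}\}\,Z\,\dd x\dd t\le C.
\]
Here $C$ depends on $U$ but not on $k$. Letting $k\to\infty$ shows that $w_+\le W$ a.e.\ where $\rho Z>0$ and $t<t_2-\varepsilon$. Finally, let $\varepsilon\to0$.
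\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Since $\inf\bar\rho>0$, we have $1\le C(\rho+\hat\eta)$. Hence $y(t,x+L)-y(t,x)\ge L/C-C$ for $t\le T$. By \eqref{equi}, we can fix $L$ such that, for every $x_0$ and all $t,t'\in[0,T]$,
\[
y(t,x_0-L)\le y(t',x_0)-1,\qquad S(t,x_0+L)>S(t',x_0+1).
\]
Apply Proposition \ref{barrier} on $(0,T)\times(x_0-L,x_0+L)$, with $y_0=\max_ty(t,x_0-L)$ and $S_1=\min_tS(t,x_0+L)$. For $x_0<x<x_0+1$, we have $y-y_0\ge1$, $S<S_1$, and $S-S_0\le C$. The constants $C$ and $\Lambda$ do not depend on $x_0$. Thus, for each integer $W>\max\{20,8\Lambda\}$, we have $w_+\le W$ a.e.\ where $Wt>C$. This proves $w_+\le C/t$, and the bound for $w_-$ follows by reflection.
\end{proof}

\section{Convex Entropies and Young Measures for $\theta=0$}

In this section $\theta=0$.

\begin{lemma}[Convex Entropies]\label{class}
Every convex entropy pair has the form
\begin{equation}\label{repr}
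(\eta,q)=(c_0,c_1)+c_2(\rho,m)+c_3(m,\Pi)+\int_\R(\tilde\eta_k,\tilde q_k)\,\dd\mu(k),
\end{equation}
where the $c_i$ are constants, $\mu\ge0$, and $\int e^{N|k|}\dd\mu<\infty$ for all $N$. In particular, the pair is continuous on each $\Sigma_W^{(0)}$ if it is given the value $(c_0,c_1)$ at the vacuum.
\end{lemma}

\begin{proof}
1. Write $\eta=\rho E(R,u)$ with $R=\ln\rho$. The entropy equation $\partial_\rho^2\eta=\rho^{-2}\partial_u^2\eta$, in the variables $(\rho,u)$, becomes $E_{RR}+E_R=E_{uu}$. Along a straight line in the $(\rho,m)$--plane, $\ddot R=-\dot R^2$ and $\ddot u=-2\dot R\dot u$. Therefore
\[
\ddot\eta=\frac\rho2\big(A_+\dot w_+^2+A_-\dot w_-^2\big),\qquad A_\pm=E_{uu}\pm E_{uR}.
\]
So convexity means that $A_\pm\ge0$. For $\tilde\eta_k$, one finds $A_\pm=(1\pm\xi)e^{\lambda R+ku}$.

The entropy equation gives $(\partial_R\mp\partial_u)A_\pm=\frac12(A_\mp-A_\pm)$ in distributions. Thus the continuous functions $a_\pm=e^{R/2}A_\pm\ge0$ satisfy
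\[
\partial_{w_-}a_+=\tfrac14a_-,\qquad\partial_{w_+}a_-=\tfrac14a_+\qquad\text{on the whole $(w_+,w_-)$--plane}.
\]

2. By monotonicity,
\[
a_+=a_\infty(w_+)+\frac14\int_{-\infty}^{w_-}a_-,\qquad a_-\ge\frac14\int_{-\infty}^{w_+}a_+\ge\frac14\int_{-\infty}^{w_+}a_\infty,
\]
where $a_\infty\ge0$. The last integral is independent of $w_-$, while $a_-$ is integrable near $w_-=-\infty$. So $a_\infty=0$ a.e. By symmetry, $a_-=\frac14\int_{-\infty}^{w_+}a_+$ a.e. Hence $a_+=a_+*\sigma$, where $\sigma$ is $\frac1{16}$ times Lebesgue measure on $(0,\infty)^2$. This identity holds a.e., and then everywhere by monotonicity and continuity.

We now use Deny's theorem \cite{Deny}. If $\sigma$ is a positive Radon measure whose support generates $\R^2$, then every continuous solution $a\ge0$ of $a=a*\sigma$ is an integral, with respect to a positive measure, of exponentials $e^{s\cdot w}$ with $\int e^{-s\cdot w}\dd\sigma(w)=1$.

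In our case the condition is $s_\pm>0$ and $16s_+s_-=1$. This curve is parametrized by $s_\pm=\frac12(\lambda+\frac12\pm k)$, $k\in\R$, and $4s_+=\frac{1+\xi}{1-\xi}$. Consequently, there is $\mu\ge0$ with
\[
A_\pm=\int(1\pm\xi)e^{\lambda R+ku}\,\dd\mu(k)\qquad\text{a.e.}
\]
The convex function $\int e^{\lambda R+ku}\dd\mu$ is finite a.e., hence everywhere. Taking $R=0$ gives the moment condition. Now $\eta-\int\tilde\eta_k\dd\mu$ has zero Hessian, and an entropy determines its flux up to a constant. This proves \eqref{repr}. The last assertion follows from Lemma \ref{tilde}.
\end{proof}

\begin{remark}\label{rem:none}
Suppose that $-C\nabla^2\eta_*\le\nabla^2\eta\le C\nabla^2\eta_*$ on $\{\rho>0\}$. Then $\eta+C\eta_*$ is convex with bounded $A_\pm$, so its measure $\mu$ is concentrated at $k=0$. Thus $\eta$ is a combination of the energy and an affine function.
\end{remark}

The next lemma is the reduction theorem of Huang--Wang \cite{HW}, with a different proof. We write $(\eta_\xi,q_\xi)$ for the pair \eqref{iso}, and $\langle\cdot\rangle$ for integration with respect to $\nu$.

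\begin{lemma}[Reduction]\label{young}
Let $\nu$ be a probability measure on $\Sigma_W^{(0)}$ such that
\begin{equation}\label{tartar}
\langle\eta_\xi q_{\xi'}-\eta_{\xi'}q_\xi\rangle=\langle\eta_\xi\rangle\langle q_{\xi'}\rangle-\langle\eta_{\xi'}\rangle\langle q_\xi\rangle\qquad\text{for all }\xi,\xi'\in(-1,1).
\end{equation}
Then $\nu$ is a Dirac mass.
\end{lemma}

\begin{proof}
1. We may assume that $\nu(\{\rho>0\})>0$. Put $v_\xi=\eta_\xi/\langle\eta_\xi\rangle$ and $g(\xi)=\langle q_\xi\rangle/\langle\eta_\xi\rangle$. Since $q_\xi=(u+\xi)\eta_\xi$, relation \eqref{tartar} reads
\[
\frac{g(\xi')-g(\xi)}{\xi'-\xi}=\langle v_\xi v_{\xi'}\rangle.
\]
So $g\in C^1(-1,1)$, and all its matrices of divided differences are positive semidefinite. By Loewner's theorem (\cite{Loewner}; see \cite[Chapter V]{Bhatia}), such a function has the form $g(\xi)=g(0)+\int_{[-1,1]}\frac\xi{1-s\xi}\dd\sigma(s)$ with a finite measure $\sigma\ge0$. Hence
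\[
\langle v_\xi v_{\xi'}\rangle=\int\frac{\dd\sigma(s)}{(1-s\xi)(1-s\xi')}.
\]
The functions $(1-s\xi)^{-1}$, $|\xi|<1$, span a dense subspace of $L^2(\sigma)$. So $(1-s\xi)^{-1}\mapsto v_\xi$ extends to a linear isometry $L^2(\sigma)\to L^2(\nu)$. It follows that $v_\xi$ extends to a holomorphic $L^2(\nu)$--valued function on $\mathcal D=(-1,1)\cup(\mathbb C\setminus\R)$, with
\begin{equation}\label{res}
\|v_\xi\|_{L^2(\nu)}\le\frac{C|\xi|}{|\operatorname{Im}\xi|}.
\end{equation}

2. Suppose that $w_+$ is not $\nu$--a.e.\ constant on $\{\rho>0\}$. Then there are $\delta>0$ and compact sets $K,K'\subset\{\rho>0\}$ of positive measure with $w_+(U')-w_+(U)\ge2\delta$ for $U\in K$, $U'\in K'$. Put $\Phi(\xi)=\int_Kv_\xi\,\dd\nu$. By \eqref{iso},
\[
\nu(K')\Phi(\xi)=\int_K\int_{K'}v_\xi(U')\exp\Big(\frac{w_+(U)-w_+(U')}{2(1-\xi)}+\frac{w_-(U)-w_-(U')}{2(1+\xi)}\Big)\,\dd\nu(U')\dd\nu(U).
\]
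This holds for $\xi\in(-1,1)$, and therefore on $\mathcal D$ by analytic continuation.

Take $\xi=1-1/z$ with $\operatorname{Im}z\ge1$. Then $|1+\xi|\ge1$, and $\|v_\xi\|\le C|z|^2$ by \eqref{res}. So $\Phi_1(z)=z^{-2}\Phi(1-1/z)$ is bounded and holomorphic for $\operatorname{Im}z\ge1$. By the identity above, $|\Phi_1(z)|\le Ce^{-\delta\operatorname{Re}z}$ when $\operatorname{Re}z\ge0$. Thus
\[
\int_\R\frac{\ln|\Phi_1(s+i)|}{1+s^2}\,\dd s=-\infty.
\]
A bounded holomorphic function on a half-plane with this property vanishes identically. This contradicts $\Phi(0)>0$.

3. The same argument applies to $w_-$. Hence $\nu=(1-a)\delta_0+a\delta_U$ for a non-vacuum state $U$ and some $a>0$. Then \eqref{tartar} gives $a=a^2$, so $a=1$.
\end{proof}

\section{Proof of the Main Theorem}

The proof has seven steps. In Steps 1--6 we assume (E). Subsequences are not relabeled.

\smallskip
1. \emph{Weak limits.} By \S3, the sequences $U_0^n$ and $U^n$ are locally equi-integrable, and the mass coordinates $y^n$ are locally equicontinuous. So we may assume that $U_0^n\rightharpoonup U_0$ and $U^n\rightharpoonup U$ in $L^1_\loc$, and that $y^n\to y$ locally uniformly on $[0,\infty)\times\R$. Then $\partial_xy=\rho$, $\partial_ty=-m$, and $\partial_xy(0,\cdot)=\rho_0$.

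We claim that the open interval $J(t)=(y(t,-\infty),y(t,+\infty))$ does not depend on $t$. Let $0\le\phi\in C_c(\R)$ have the primitive $\Phi$, and let $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$. Since $\int\rho^n\phi(y^n)\dd x\le\int\phi$, the Cauchy--Schwarz inequality and the energy bound give $\int|m^n|\phi(y^n)\dd x\le C$ for a.e.\ $t\le T$. Hence
\[
\Big|\frac{\dd}{\dd t}\int\Phi(y^n(t,Lx))\zeta'(x)\,\dd x\Big|\le\frac CL.
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that $\int_{J(t)}\phi$ is constant. The claim follows.

If $\rho_0\equiv0$, then $J$ is empty and $\rho=0$. So $\rho^n\to0$ in $L^1_\loc$, and $m^n\to0$ by the Cauchy--Schwarz inequality. The theorem then holds with $U=0$ and $\T=\emptyset$, where \eqref{glob} follows from Fatou's lemma. From now on $J=(\underline y,\overline y)\ne\emptyset$. Define the open subsets of $\R^2_+$
\[
\Omega_+=\{y>\underline y\},\qquad\Omega_-=\{y<\overline y\},\qquad\Omega=\Omega_+\cap\Omega_-.
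\]
Note that $\Omega_+\cup\Omega_-=\R^2_+$, and that $\rho=\partial_xy=0$ a.e.\ outside $\Omega$.

\smallskip
2. \emph{Local bounds.} We show that each point of $\Omega_\pm$ has a neighborhood on which $w_\pm(U^n)\le W$ for large $n$, with $W$ independent of $n$.

Let $(t_0,x_0)\in\Omega_+$. Choose $x_1<x_0$ and $\delta>0$ with $y(t_0,x_1)\le y(t_0,x_0)-3\delta$. Put
\[
x_2=x_0+1,\qquad y_0=y(t_0,x_0)-2\delta,\qquad S_1=x_0+y(t_0,x_0)+\tfrac12.
\]
By uniform convergence, there is $\tau\in(0,t_0)$ such that, for large $n$, the hypotheses of Proposition \ref{barrier} hold for $U^n$ on $(t_0-\tau,t_0+\tau)\times(x_1,x_2)$. By Lemma \ref{energy}(d), $\Lambda$ is independent of $n$. On a fixed neighborhood of $(t_0,x_0)$ we have $t-t_0+\tau\ge\tau/2$, $y^n-y_0\ge\delta$, and $x+y^n<S_1$. For a large $W$ independent of $n$, this neighborhood lies in \eqref{region}. The case of $\Omega_-$ follows by reflection.

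\smallskip
3. \emph{Higher integrability.} We claim that
\begin{equation}\label{cubic}
\limsup_{n\to\infty}\iint_K\rho^n|u^n|^3\,\dd x\dd t<\infty\qquad\text{for every compact }K\subset\R^2_+.
\end{equation}
First, if $w_+\le W$, then
\begin{equation}\label{qsign}
q_*\le C_W-\tfrac14\rho|u|^3.
\end{equation}
For $u\ge0$, the state lies in $\Sigma_W^{(\theta)}$, where $q_*$ and $\rho|u|^3$ are bounded uniformly in $\theta$. For $u<0$, use $q_*\le-\frac12\rho|u|^3+|u|\rho\max\{-\ln\rho,0\}$ and Young's inequality.

Now \eqref{qsign}, Step 2, and Lemma \ref{energy}(c) prove \eqref{cubic} near each point of $\Omega_+$. By reflection, it also holds near each point of $\Omega_-$. These sets cover $\R^2_+$.

\smallskip
4. \emph{Strong convergence.} By Step 2, each point of $\Omega$ has a neighborhood $O$ on which $U^n\in\Sigma_W^{(\theta_n)}$ for large $n$. For each $k$, the distributions
\[
\partial_t\eta_k^{(\theta_n)}(U^n)+\partial_xq_k^{(\theta_n)}(U^n)
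\]
are nonpositive, and they are bounded in $W^{-1,\infty}(O)$ by \eqref{one}. So they are locally bounded measures, and they are precompact in $H^{-1}_\loc(O)$ by Murat's lemma \cite{Murat}. By Proposition \ref{conv}, the same compactness holds with $(\eta_k^{(0)},q_k^{(0)})$ in place of the isentropic pair.

The div-curl lemma \cite{Tartar} shows that any Young measure generated by a subsequence satisfies \eqref{tartar} a.e.\ in $O$. This holds first for rational $\xi,\xi'$, and then for all of them by continuity. By Lemma \ref{young}, $U^n\to U$ locally in measure in $\Omega$. Outside $\Omega$, the weak limit of $\rho^n\ge0$ vanishes, so $\rho^n$ and $m^n$ tend to $0$ in $L^1$ on bounded subsets. By equi-integrability, $U^n\to U$ in $L^1_\loc([0,\infty)\times\R)$.

By \eqref{ph}, $p^{(\theta_n)}(\rho^n)-\rho^n\to0$ in $L^1_\loc$. For a measurable set $A$,
\[
\iint_A\rho^n(u^n)^2\le\Big(\iint_A\rho^n\Big)^{1/3}\Big(\iint_A\rho^n|u^n|^3\Big)^{2/3}.
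\]
By \eqref{cubic}, the functions $\rho^n(u^n)^2$ are therefore locally equi-integrable in $\R^2_+$, and they tend to $0$ on $\{\rho=0\}$. On $\{\rho>0\}$ they converge locally in measure to $\rho u^2$. Their integrals over $(0,\tau)\times(-L,L)$ are $O(\tau)$ by the energy bound. So the fluxes converge in $L^1_\loc([0,\infty)\times\R)$, and $U$ is a weak solution with data $U_0$.

Fatou's lemma gives \eqref{glob} and $\rho|u|^3\in L^1_\loc(\R^2_+)$. Since $\ell_0\le\ell_\theta$, the isothermal invariants $w_\pm(U)$ are locally bounded above in $\Omega_\pm$.

\smallskip
5. \emph{The exceptional times.} Suppose that $\underline y>-\infty$, and put
\[
X(t)=\sup\{x:\ y(t,x)=\underline y\}\in[-\infty,\infty),\qquad t\ge0.
\]
We show that $X(t)>-\infty$ for at most one $t$. Let $\chi(s)=\min\{1,(2-s)_+\}$. For $L\ge1$, define
\[
g_L(t,x)=\int_0^\infty\big(y(t,x-s)-\underline y\big)\chi\Big(\frac sL\Big)\,\dd s,\qquad\mathcal A_Lf(t,x)=\frac1L\int_L^{2L}f(t,x-s)\,\dd s.
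\]
The function $g_L$ is continuous for $t\ge0$, satisfies $g_L\ge g_1\ge0$, and vanishes exactly where $x\le X(t)$. The isothermal equations give
\[
(\partial_x^2,\ \partial_t\partial_x,\ \partial_t^2)g_L=(1-\mathcal A_L)(\rho,\ -m,\ \rho u^2+\rho).
\]
Hence, for each $v\in\R$, on bounded sets,
\begin{equation}\label{wave}
\big((\partial_t+v\partial_x)^2-\partial_x^2\big)g_L=(1-\mathcal A_L)\big(\rho(u-v)^2\big)\ge-\frac CL.
\end{equation}
Here we used $\int_{-\infty}^x\rho(u-v)^2\le C(\E^{(0)}[U(t)]+y(t,x)-\underline y)$.

Suppose that $X(t\pm\delta)=x\pm v\delta$ are both finite. Integrate \eqref{wave} over the characteristic parallelogram with vertices $(t\pm\delta,x\pm v\delta)$ and $(t,x\pm\delta)$. As $g_L$ vanishes at the first two vertices, we obtain $g_L(t,x+\delta)+g_L(t,x-\delta)\le C\delta^2/L$. Letting $L\to\infty$ gives $g_1(t,x+\delta)=0$, that is,
\begin{equation}\label{concave}
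X(t)\ge\tfrac12\big(X(t-\delta)+X(t+\delta)\big)+\delta.
\end{equation}

Now suppose that $X$ is finite at two times $t_*\pm\tau$. By \eqref{concave}, it is finite at all dyadic points between them. Let $N=2^j$ and $\delta=\tau/N$. By \eqref{concave} again, the sequence $X(t_*+i\delta)+\delta i^2$, $|i|\le N$, is concave. Thus
\[
X(t_*)\ge\tfrac12\big(X(t_*-\tau)+X(t_*+\tau)\big)+\tau N,
\]
which is impossible for large $N$.

In the same way, $y(t,\cdot)$ attains $\overline y$ for at most one $t\ge0$. Let $\T$ be the set of positive times at which $\underline y$ or $\overline y$ is attained. Then $\T$ has at most two points and $\mathcal O\subset\Omega$. So Step 2 gives (iii) and the first part of (ii).

If $\rho_0$ has compact support, both values are attained at $t=0$, so $\T=\emptyset$. If $\bar\rho$ is integrable on neither half-line, then $\bar\rho\le C(\rho+\hat\eta^{(0)})$ and \eqref{glob} give $J=\R$, and again $\T=\emptyset$.

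\smallskip
6. \emph{Entropy inequalities.} Let $k>0$. By Step 2 and \eqref{one}, the pairs $(\eta_k^{(\theta_n)},q_k^{(\theta_n)})(U^n)$ are locally equi-integrable in $\Omega_+$, and they tend to $0$ on $\{\rho=0\}$. By Proposition \ref{conv} and Step 4, they converge to $(\eta_k^{(0)},q_k^{(0)})(U)$ in $L^1_\loc(\Omega_+)$. So $U$ satisfies \eqref{ei} in $\Omega_+$ for this pair, and hence for $(\tilde\eta_k,\tilde q_k)$.

Let $k\downarrow0$. The second bound in Lemma \ref{tilde} and $\rho|u|^3\in L^1_\loc$ justify dominated convergence. Thus the energy pair is locally integrable and satisfies \eqref{ei} in $\Omega_+$. By reflection, the same statements hold in $\Omega_-$, with $k<0$. Since $\Omega_+\cup\Omega_-=\R^2_+$, this proves (i).

In $\Omega$, inequality \eqref{ei} holds for $(\tilde\eta_k,\tilde q_k)$ with every $k\in\R$. We integrate it against the measure $\mu$ of Lemma \ref{class}, which is allowed by the first bound in Lemma \ref{tilde}. This proves (ii).

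\smallskip
7. \emph{Condition} (B). Here $U_0^n$ and $U^n$ lie in the compact set $\Sigma_{w_0}^{(0)}$, on which the isothermal flux is continuous. The bounds of Step 2 hold everywhere. The first two paragraphs of Step 4 apply with $\Omega=\R^2_+$, and the fluxes converge boundedly. So $U$ is a weak solution with values in $\Sigma^{(0)}_{w_0}$. Step 6 applies with $\Omega_\pm=\R^2_+$, and we take $\T=\emptyset$. Theorem \ref{main} is proved. \qed

\section{Existence for the Isothermal Equations and an Example}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $U_0^n=U_0$ on $\{|x|\le n,\ \rho_0\le n,\ |u_0|\le n\}$, and $U_0^n=\bar U$ elsewhere. Then $U_0^n\to U_0$ in $L^1_\loc$ and $\E^{(0)}[U_0^n]\to\E^{(0)}[U_0]$. For fixed $n$, dominated convergence gives $\E^{(\theta)}[U_0^n]\to\E^{(0)}[U_0^n]$ as $\theta\to0$. So we can choose $\theta_n\to0$ with $\E^{(\theta_n)}[U_0^n]\to\E^{(0)}[U_0]$. Now apply Theorem \ref{main} to the solutions given by Theorem \ref{exist}.

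As $t\to0$ outside a null set, $U(t)\rightharpoonup U_0$ in $L^1_\loc$, by the equations and equi-integrability. Also, $\limsup\E^{(0)}[U(t)]\le\E^{(0)}[U_0]$ by \eqref{glob}. By lower semicontinuity, the energies converge on every bounded interval. Since $\hat\eta^{(0)}$ is strictly convex, the convergence of $U(t)$ is strong; see \cite{Visintin}.
\end{proof}

Finally, the total energy in (E) cannot be replaced by the supremum of the energies of unit intervals.

\begin{proposition}
There are bounded entropy solutions $U^n$, with $\theta_n\to0$, such that $\rho^n$, $m^n$, and $\eta_*^{(\theta_n)}(U^n)$ are uniformly bounded in $L^\infty$, and $U^n$ converges uniformly to a function that is not a weak solution of the isothermal equations.
\end{proposition}

\begin{proof}
For $0<\varepsilon<1$ and $\theta>0$, define $j>0$ by
\[
j^2=\varepsilon\,\frac{p(1)-p(\varepsilon)}{1-\varepsilon}\le\varepsilon.
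\]
Let $U=(\varepsilon,j)$ for $x<0$ and $U=(1,j)$ for $x>0$. The Rankine--Hugoniot conditions hold with speed $0$, and the gas is compressed as it crosses $x=0$. So $U$ is a stationary Lax shock. The shock speed is monotone along the Hugoniot curve, so $U$ satisfies \eqref{ei} for all convex entropies; see \cite[\S8.5]{Dafermos}. Moreover, $\rho\le1$ and $\rho u^2\le1$.

As $(\varepsilon,\theta)\to(0,0)$, these solutions converge uniformly to $(\mathbf 1_{\{x>0\}},0)$. For this limit, $\partial_tm+\partial_x(\rho u^2+\rho)=\delta_{x=0}\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amos} D. E. Amos, Computation of modified Bessel functions and their ratios, \emph{Math. Comp.} 28 (1974), 239--251.

\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis}, Springer, New York, 1997.

\bibitem{Chen} G.-Q. Chen, Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics (III), \emph{Acta Math. Sci.} 6 (1986), 75--120.

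\bibitem{CCZ} G.-Q. Chen, C. Christoforou, and Y. Zhang, Dependence of entropy solutions in the large for the Euler equations on nonlinear flux functions, \emph{Indiana Univ. Math. J.} 56 (2007).

\bibitem{CHW} G.-Q. Chen, F.-M. Huang, and T.-Y. Wang, Isothermal limit of entropy solutions of the Euler equations for isentropic gas dynamics, arXiv:2202.02235.

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{Dafermos} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, Berlin, 2016.

\bibitem{Deny} J. Deny, Sur l'\'equation de convolution $\mu=\mu*\sigma$, \emph{S\'eminaire de th\'eorie du potentiel} 4 (1959--1960), expos\'e 5, 1--11.

\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo, Convergence of the Lax--Friedrichs scheme for isentropic gas dynamics (I)--(II), \emph{Acta Math. Sci.} 5 (1985), 415--472.

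\bibitem{DiPerna} R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{HW} F.-M. Huang and Z. Wang, Convergence of viscosity solutions for isothermal gas dynamics, \emph{SIAM J. Math. Anal.} 34 (2002), 595--610.

\bibitem{Lax} P. D. Lax, Shock waves and entropy, in \emph{Contributions to Nonlinear Functional Analysis}, Academic Press, New York, 1971, 603--634.

\bibitem{LS} P. G. LeFloch and V. Shelukhin, Symmetries and global solvability of the isothermal gas dynamics equations, \emph{Arch. Ration. Mech. Anal.} 175 (2005), 389--430.

\bibitem{LW} P. G. LeFloch and M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, \emph{J. Math. Pures Appl.} 88 (2007), 389--429.

\bibitem{LPS} P.-L. Lions, B. Perthame, and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

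\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{Loewner} K. L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} 38 (1934), 177--216.

\bibitem{LST} Y.-G. Lu, O. Sawada, and N. Tsuge, Existence of a global attractor for the compressible Euler equation in a bounded interval, arXiv:2306.01659.

\bibitem{Murat} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{Nishida} T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, \emph{Proc. Japan Acad.} 44 (1968), 642--646.

\bibitem{NS} T. Nishida and J. Smoller, Solutions in the large for some nonlinear hyperbolic conservation laws, \emph{Comm. Pure Appl. Math.} 26 (1973), 183--200.

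\bibitem{SS} M. R. I. Schrecker and S. Schulz, Inviscid limit of the compressible Navier--Stokes equations for asymptotically isothermal gases, \emph{J. Differential Equations} 269 (2020).

\bibitem{Tartar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium IV}, Pitman, Boston, 1979, 136--212.

\bibitem{Tsuge} N. Tsuge, Decay of solutions of isentropic gas dynamics for large data, arXiv:2301.01022.

\bibitem{Visintin} A. Visintin, Strong convergence results related to strict convexity, \emph{Comm. Partial Differential Equations} 9 (1984), 439--466.

\end{thebibliography}

\end{document}
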